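\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rp}[1]{\R\mathrm P^{#1}}
\newcommand{\e}{\varepsilon}
\newcommand{\til}{\widetilde}
\newcommand{\sm}{\smallsetminus}

\title{Real cubic fourfolds and handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14P25, 14J35, 14J70, 57R65}

\begin{document}

\begin{abstract}
An elementary proof is given of the theorem of Finashin and Kharlamov that
every real non-singular cubic fourfold has real locus diffeomorphic to
$\Rp4\#i(S^2\times S^2)\#j(S^1\times S^3)$ or to $\Rp4\sqcup S^4$. It uses
one nodal degeneration and surgery on circles. It needs no deformation
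classification, period map, lattices, or theory of K3 surfaces.
\end{abstract}

\maketitle

\begin{flushright}
\begin{minipage}{75mm}\footnotesize
\emph{\dots diviser chacune des difficult\'es que j'examinerais, en autant de
parcelles qu'il se pourrait, et qu'il serait requis pour les mieux
r\'esoudre.}

\smallskip
R.~Descartes, Discours de la m\'ethode, seconde partie
\end{minipage}
\end{flushright}

\section{Introduction}

\subsection{The subject}
The real locus of a cubic of small dimension is usually a projective space
with some handles, or a projective space together with a sphere. For surfaces
this goes back to Schl\"afli and Klein. For threefolds it was shown by Krasnov
\cite{Kr}, with one exceptional deformation class. For fourfolds it holds
without exception, as S.~Finashin and V.~Kharlamov proved in \cite{FK2}.

Their proof, the only earlier one known to us, is an induction along the
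adjacency graph of the 75 coarse deformation classes of real cubic fourfolds.
That graph was found in \cite{FK1} from the arithmetic of real K3 surfaces.
One of the two inductive steps requires cuspidal cubics on prescribed walls.
These are supplied by tables of lattices and by the description of the image
of the period map due to Laza \cite{La} and Looijenga \cite{Lo}. Two classes
escape the induction and are treated by means of ramified connected sums.

\subsection{The main result}
We show that the theorem can be proved by looking at a single, arbitrary wall
of the deformation chamber of the given cubic.

\begin{theorem}\label{main}
Let $X\subset P^5$ be a real non-singular cubic. Then $X(\R)$ is diffeomorphic
to $\Rp4\sqcup S^4$, or to $\Rp4\#i(S^2\times S^2)\#j(S^1\times S^3)$ for some
$i,j\ge0$.
\end{theorem}

The two real loci adjacent to a wall are determined by a surface $Y$ lying on
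a quadric in $\Rp4$. If the quadric is not empty, it bounds a $4$-ball or a
$3$-ball bundle over a circle. The point of the proof is that \emph{every}
closed surface on the boundary of such a domain bounds disjoint handlebodies
inside it. The handles of these handlebodies give a surgery description of
both real loci. Only points and circles are involved in the surgeries, and
circles in a $4$-manifold are controlled by their homotopy classes. So we
never need to know which surfaces $Y$ actually occur.

\subsection{Structure of the paper}
In Section~\ref{wall} the cubic is replaced by a smooth model. In
Section~\ref{bodies} we construct the handlebodies, and in
Section~\ref{handles} we derive the surgery description. The theorem is
proved in Section~\ref{proof}. In Section~\ref{remarks} we compute $i$
and~$j$.

\subsection{Conventions}
We write $P=\Rp4=S^4/\pm1$, and $\til A\subset S^4$ for the preimage of
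$A\subset P$. Forms on $\R^5$ are restricted to the unit sphere $S^4$, and
even functions are viewed as functions on $P$. Manifolds and maps are smooth,
and corners are rounded. A \emph{handlebody} is a compact connected
$3$-manifold, orientable or not, built of $0$- and $1$-handles. The framing of
a surgery is arbitrary. References in the title of a subsection indicate that
its material is known.

Besides standard differential topology, we use the local structure of the
discriminant at a nodal hypersurface, Alexander's theorem on spheres in $S^3$,
and the classification of automorphisms of a tree. Each is stated where it is
applied.

\subsection{Credits}
Several ideas come from \cite{FK2}. The equation \eqref{model} and the
description of its locus in terms of $P$, the double of $\{q\ge0\}$ and a
membrane spanning $Y$ appear there in Sections 4 and 6.4. Our
Section~\ref{handles} is a handle version of that description, with its own
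proof. Solid tori serve as membranes for one class in \cite[5.2]{FK2}, and
$w_2$ is used to settle the framings in \cite[5.1]{FK2}. A single nodal
degeneration is used in \cite{FK3} to study the first homology of real cubics.
No result of these papers is assumed in our proof.

For the $4$-ball, Lemma~\ref{span} is essentially the theorem of Hosokawa and
Kawauchi \cite{HK} that a surface lying in a hyperplane of $\R^4$ is
unknotted. We prove it by the slicing method of Alexander \cite{A}.

\section{Cubics near a wall}\label{wall}

\subsection{The smooth model}\label{smooth}
Let $q=x_1^2+\dots+x_a^2-x_{a+1}^2-\dots-x_5^2$. For $0<c<1$ consider the
subsets
\[
Q=\{q=0\},\qquad N=\{q\ge0\},\qquad N_c=\{q\ge c\}
\]
of $P$. The unit sphere $S^{a-1}$ of the subspace $\R^a$ of the first $a$
coordinates is a deformation retract of $\til N_c$. Call a smooth odd function
$g\colon S^4\to\R$ \emph{admissible} if $0$ is a regular value of its
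restriction to $\til Q$. Then $Y=\{q=g=0\}\subset Q$ is a closed surface,
possibly empty. For $\delta>0$ put
\begin{equation}\label{model}
Z_\delta(q,g)=\{(x,y)\in S^4\times\R\mid y\,(q(x)-y^2)=\delta g(x)\}/\pm1 .
\end{equation}
When $g$ is a cubic form, this is the real locus of a cubic in $P^5$.

If $\delta$ is small and $x\in\til N_c$, the equation has three simple roots
$y$, close to $0$ and $\pm\sqrt{q(x)}$. The largest root defines an embedding
\[
\sigma\colon\til N_c\to Z_\delta(q,g).
\]
In particular, for $a=5$ the model is $P\sqcup S^4$. For $a=0$ there is just
one real root, it is simple, and the model is $P$.

\begin{lemma}\label{flex}
Let $g_0,g_1$ be admissible functions which coincide on $\til Q$, and let
$g_s=(1-s)g_0+sg_1$. For all small $\delta$, the hypersurfaces
$Z_\delta(q,g_s)$, $0\le s\le1$, are non-singular, and so form an isotopy.
\end{lemma}

\begin{proof}
At a singular point we have
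\[
q=3y^2,\qquad \delta g_s=2y^3,\qquad y\,dq=\delta\,dg_s .
\]
Suppose there is a sequence of singular points with $\delta\to0$. We may
assume that $x$ and $s$ converge. Since $y\to0$, the limit of $x$ lies on
$\til Q$, where $dq\ne0$. Hence $y/\delta$ is bounded. So at the limit $g_s=0$
and $dg_s$ is a multiple of $dq$, contrary to admissibility.
\end{proof}

\subsection{Reduction to the model}
Recall the following classical facts \cite[\S2.1]{V}. Outside a subvariety of
codimension two in the space of cubics, a singular cubic has exactly one
singular point, which is a node. At such a cubic the discriminant is a smooth
hypersurface, whose tangent hyperplane consists of the cubics passing through
the node.

\begin{proposition}\label{reduce}
For every real non-singular cubic fourfold $X$ there are a form $q$ with
$a\le2$ and an admissible $g_0$ with the following property. If $g$ is any
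smooth odd function equal to $g_0$ on $\til Q$, and $\delta$ is small enough,
then $X(\R)$ is diffeomorphic either to $Z=Z_\delta(q,g)$, or to a manifold
$Z'$ obtained from $Z$ by a surgery along $\sigma(S^{a-1})$.
\end{proposition}

For $a=0$ the surgery adds a component $S^4$.

\begin{proof}
By \ref{smooth}, the real loci of non-singular cubics are not all
diffeomorphic. So there is a generic path which starts at $X$ and reaches the
discriminant. The first singular cubic on it has a single node, which is
therefore real. In suitable coordinates the node is $[0:\dots:0:1]$ and the
cubic is $yq(x)-g_0(x)=0$, with $q$ as above and $g_0$ a cubic form. Changing
the sign of $y$ replaces $q$ by $-q$, so we may assume $a\le2$. The form $g_0$
is admissible: if $q=g_0=0$ and $dg_0=y\,dq$ at some $x\ne0$, then $[x:y]$ is
a second singular point.

The pencil $yq-g_0-\tau y^3$ is transversal to the discriminant at $\tau=0$.
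Hence its members with small $\tau$ of one of the two signs are deformation
equivalent to $X$. For $\tau=\pm\delta^2$ the substitution
$y\mapsto\pm y/\delta$ turns the real locus into $Z_\delta(\pm q,g_0)$.

In the chart $y=1$ the pencil consists of the levels $q-g_0=\tau$ of a
function with a non-degenerate critical point at the origin. Thus
$Z_\delta(-q,g_0)$ is obtained from $Z_\delta(q,g_0)$ by a surgery along the
vanishing sphere. This is the small sphere cut out in $\R^a$ by
$q-g_0=\delta^2$. Its points are $sx$ with $x\in S^{a-1}$ and
$\delta/s$ close to $\sqrt{q(x)}$, so in the coordinates of \eqref{model} it
is $\sigma(S^{a-1})$. Finally, Lemma~\ref{flex} allows us to replace $g_0$ by
$g$, and the sphere $\sigma(S^{a-1})$ moves smoothly with the hypersurface.
\end{proof}

If $a=0$, then $Z=P$ and $Z'=P\sqcup S^4$, as the theorem requires.
\emph{From now on $a=1$ or $a=2$.}

\section{Handlebodies spanning a surface}\label{bodies}

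\subsection{Slicing}
For $a=1$ the domain $N$ is a $4$-ball. For $a=2$ the map
$x\mapsto[x_1:x_2]$ makes it a $3$-ball bundle over a circle, and its core is
a projective line. In both cases $Q=\partial N$ is connected and
$\pi_1(Q)\to\pi_1(N)$ is an isomorphism.

\begin{lemma}\label{span}
Every closed surface $Y\subset Q$ is the boundary of a submanifold
$F\subset N$, transversal to $Q$ and with $F\cap Q=Y$, whose components are
handlebodies.
\end{lemma}

\begin{proof}
For $a=2$ let $h\colon N\to S^1$ be the bundle projection. For $a=1$ write $N$
as $D^3\times[0,1]$ with $Y\subset S^2\times(0,1)$, and let $h$ be the second
coordinate. After a small isotopy, $h|_Y$ is a Morse function with distinct
critical values. Cut $N$ along finitely many regular fibres into slabs
$D^3\times I$, each containing at most one critical point.

A cutting fibre meets $Y$ in disjoint circles on its boundary sphere. Span
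them by disjoint discs inside the fibre. In the boundary $S^3$ of a slab,
these discs and the part of $Y$ in the slab form a closed surface. That part
of $Y$ consists of annuli and at most one disc, pair of pants, or M\"obius
band with a hole. The last is impossible, since $\Rp2$ does not embed in
$S^3$. So the closed surface is a disjoint union of spheres.

By Alexander's theorem \cite{A}, \cite[Theorem 1.1]{H}, a smooth $2$-sphere
in $S^3$ bounds a ball on each side. For each of our spheres take the ball
which misses a fixed point outside the spheres. Any two of these balls are
disjoint or nested. Push their interiors into the slab, the larger balls
deeper than the smaller ones, so that they become disjoint. We can do this so
that the balls are products near the cutting fibres and near $Q$.

Let $F$ be the union of the balls over all slabs. It has boundary $Y$, and it
consists of $3$-balls glued along disjoint discs in their boundaries.
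\end{proof}

\subsection{An equation for the handlebodies}
Apply Lemma~\ref{span} to the surface $Y=\{q=g_0=0\}$.

\begin{lemma}\label{equation}
There is a smooth odd function $g$, equal to $g_0$ on $\til Q$, such that
\begin{enumerate}
\item the zero set of $g$ in $N$ is $F$, and $dg\ne0$ along it;
\item for some $c>0$ the set $\{0\le q\le c\}$ is a collar $Q\times[0,c]$,
with second coordinate $q$, along whose segments $g$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Odd functions are the sections of the non-trivial line bundle $L$ over $P$.
The hypersurface $F$ is the transversal zero set of a section $f$ of some line
bundle $\Lambda$ over $N$. Over $Q$ the quotient $g_0/f$ defines a nowhere
zero section of $\operatorname{Hom}(\Lambda,L)$. Since $Q$ is connected and
$\pi_1(Q)=\pi_1(N)$, this bundle is trivial, and the section extends to $N$
without zeros. Its product with $f$ satisfies (1).

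Choose a collar, with second coordinate $q$, in which $F$ is a product. There
our section is a positive multiple of the pull-back of $g_0|_Q$. Patch the two
by a partition of unity, decrease $c$, and extend the result arbitrarily
to~$P$.
\end{proof}

We fix such $g$ and $c$, and use this $g$ in Proposition~\ref{reduce}.

\subsection{Winding around the core}
Let $F_1,\dots,F_k$ be the components of $F$. Suppose that $a=2$. Then
$k\ge1$, because $g$ changes sign on the connected set $\til N$. Write the
image of $\pi_1(F_\alpha)$ in $\pi_1(N)=\Z$ as $e_\alpha\Z$, with
$e_\alpha\ge0$.

\begin{lemma}\label{tree}
For $a=2$ one of the following holds.
\begin{enumerate}
\item[(A)] All $e_\alpha$ are zero, and $\pi_1(N_c)$ is generated by a circle
$\lambda\subset N_c$ which is transversal to $F$ and meets each $F_\alpha$ at
most once.
\item[(B)] One of the $e_\alpha$ equals $1$, the others are even, and
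$\pi_1(\til N_c)$ is generated by a circle $\kappa\subset\til N_c$ on which
$g<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the preimage of $F$ in the universal covering of $N$. Each of its
components separates the covering space. Hence its dual graph is a tree: the
vertices are the complementary regions and the edges are the components. The
generator $T$ of the deck group acts on this tree, and the stabilizer of an
edge lying over $F_\alpha$ is generated by $T^{e_\alpha}$. As $T$ changes the
sign of $g$, it fixes no vertex. An automorphism of a tree without fixed
vertices either acts as a non-trivial translation on an invariant line, or
reverses an edge \cite[I.6.4]{S}.

In the first case no non-zero power of $T$ preserves an edge, so all
$e_\alpha$ vanish. Take a point $p$ in a region belonging to the line, and
join it to $Tp$ by a path which follows the line. The edges crossed lie in
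distinct orbits, so the path projects to a loop $\lambda$ as in (A).

In the second case $e_\alpha=1$ for the reversed edge. Every odd power of $T$
exchanges the two halves of the tree, and so preserves no other edge. Hence
the remaining $e_\alpha$ are even. Both ends of the reversed edge are fixed by
$T^2$, and one of them is a region where $g<0$. A path from $p$ to $T^2p$ in
this region projects to a loop $\kappa$ as in (B).

The loops can be pushed off the collar along its segments, and made embedded
by general position.
\end{proof}

\section{A surgery description of the model}\label{handles}

\subsection{A five-manifold bounded by the model}
Let $\delta$ be so small that $Z$ is non-singular and $8\delta^2g^2<c^3$
everywhere. Put
\[
W=\{(x,y,u)\in S^4\times\R^2\mid yu=\delta g(x),\ \ y^2+u\le q(x)\}
\,/\,(x,y,u)\sim(-x,-y,u),
\]
and let $\pi\colon W\to P$ be the projection. If $u=0$, then $x\in\til F$ and
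so $dg\ne0$. Hence the equation $yu=\delta g$ is regular on $W$. Thus $W$ is a
$5$-manifold, and its boundary $\{u=q-y^2\}$ is $Z$.

The function $u$ is proper on $W$. Its zero level is
\[
V=\{(x,y)\mid x\in\til F,\ y^2\le q(x)\}/\pm1,
\]
an interval bundle over $F$ with the corners rounded. This level is regular
both for $u$ and for $u|_Z$. Indeed, $dg\ne0$ on $V$, and $dg$ and
$2y\,dy-dq$ are independent on $\partial V$; at the points with $y=0$ this is
admissibility. So for small $\e\in(0,c/2)$ we have
\[
W=W_-\cup(V\times[-\e,\e])\cup W_+,\qquad W_\pm=W\cap\{\pm u\ge\e\}.
\]

Denote by $D$ the double of $N$. It is $S^4$ for $a=1$, and the non-orientable
$S^3$-bundle over $S^1$ for $a=2$.

\begin{lemma}\label{halves}
The projection $\pi$ maps $\partial W_-$ diffeomorphically onto $P$. The
manifold $\partial W_+$ is diffeomorphic to $D$, and
$\pi\colon\partial W_+\to N$ induces an isomorphism of fundamental groups.
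\end{lemma}

\begin{proof}
Eliminating $y=\delta g/u$, we identify $W_\pm$ with the subset of
$P\times\{\pm u>0\}$ given by
\[
\pm u-\e\ge0,\qquad \rho:=q-u-\delta^2g^2/u^2\ge0 .
\]
To round the corners, choose a smooth convex function $\theta(s)$ equal to
$|s|$ outside a very small interval around $0$, and put
$\mu(s,s')=\frac12\bigl(s+s'-\theta(s-s')\bigr)$. This is a concave smoothing
of $\min(s,s')$, whose partial derivatives are non-negative and have sum $1$.
The rounded boundary $\partial W_\pm$ is the zero set of
$\Phi_\pm=\mu(\pm u-\e,\rho)$.

For $u<0$ both arguments of $\Phi_-$ have negative derivative in $u$. Also
$\Phi_-$ is positive for $u\ll0$ and negative for $-\e<u<0$. So it has exactly
one zero over each point of $P$, and this zero is simple.

For $u>0$ the function $\Phi_+$ is concave in $u$, and negative for $u<\e$ and
for $u>q$. In particular it has no zeros over $\{q\le0\}$. Over $N_c$ it is
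positive at $u=c/2$, by the choice of $\delta$, so it has exactly two zeros,
both simple. They form two copies of $N_c$.

Over a segment of the collar $g$ is constant, so $\Phi_+$ is a concave
function of $(q,u)\in[0,c]\times(0,\infty)$. It takes positive values, so it
has no critical points on its zero set. This set is therefore a smooth convex
arc joining the two zeros over $q=c$. The arcs form an interval bundle over
$Q$, which joins the corresponding boundary points of the two copies of
$N_c$. Thus $\partial W_+$ is the double of $N_c\cong N$. The last assertion
follows from $\pi_1(Q)=\pi_1(N)$ and van Kampen's theorem.
\end{proof}

\subsection{Tubes and circles}\label{tubes}
Decompose each $F_\alpha$ into one $0$-handle $B_\alpha$ and some $1$-handles.
The core of a $1$-handle, closed up in $B_\alpha$, has a class in $\pi_1(N)$,
which we call its \emph{degree}. For $a=1$ all degrees are $0$. For $a=2$,
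handle slides and Euclid's algorithm allow us to assume that the degrees in
$F_\alpha$ are $e_\alpha,0,\dots,0$. In case (A) we also arrange that the
point $\lambda\cap F_\alpha$, if there is one, lies in the interior of
$B_\alpha$.

An $m$-handle of $F$ gives an $m$-handle of the interval bundle $V$. Its
product with $[-\e,\e]$ is a $5$-dimensional $(m+1)$-handle, and $W$ is
obtained from $W_-\sqcup W_+$ by attaching these handles. We identify
$\partial W_-$ with $P$ and $\partial W_+$ with $D$.

The balls $B_\alpha$ give $k$ handles of index $1$. Each is attached along two
$4$-balls, its \emph{feet}, one in $P$ and one in $D$. Let $M$ be the boundary
at this stage. It is obtained from $P\sqcup D$ by removing the feet and
inserting $k$ \emph{tubes} $S^3\times[-\e,\e]$. On a connected non-orientable
$4$-manifold any surgery along $S^0$ is a connected sum with $S^1\times S^3$.
So for $k\ge1$
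\begin{equation}\label{M}
M\cong P\#(k-1)(S^1\times S^3)\ \text{ if }a=1,\qquad
M\cong P\#k(S^1\times S^3)\ \text{ if }a=2 .
\end{equation}

\begin{proposition}\label{circles}
The manifold $Z$ is obtained from $M$ by surgery along disjoint circles
$\gamma_1,\dots,\gamma_n$, one for each $1$-handle of $F$. The circle of a
handle of degree $e$ in $F_\alpha$ represents $z^et^{-e}$, where $z$ and $t$
are the generators of $\pi_1(P)$ and $\pi_1(D)$, based in the tube of
$F_\alpha$.
\end{proposition}

\begin{proof}
If $I$ is the core of the $1$-handle, the attaching circle of the
corresponding $2$-handle is $\partial(I\times[-\e,\e])$. It consists of an arc
in $P$, an arc in $D$ run in the opposite direction, and two segments in the
tube, which is simply connected. Close each arc up in its foot. Letting $u$
tend to $0$, we see that the projections of the two loops are homotopic, in
$P$ and in $N$ respectively, to the loop of the $1$-handle. Now apply
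Lemma~\ref{halves}.
\end{proof}

To locate the vanishing sphere in this picture, note that $yu=\delta g$ and
that the largest root $y$ is positive. Hence
\begin{equation}\label{sign}
u(\sigma(x))\ \text{ is a positive multiple of }\ g(x),\qquad x\in\til N_c .
\end{equation}

\section{Proof of the main theorem}\label{proof}

\subsection{Surgery on circles (\cite[\S5.2]{GS}, \cite[\S5]{M})}

\begin{lemma}\label{surgery}
Let $K_\gamma$ be the result of a surgery along a circle $\gamma$ in a closed
connected $4$-manifold $K$.
\begin{enumerate}
\item $K_\gamma$ is also the result of a surgery along any circle homotopic
to $\gamma$.
\item A loop disjoint from $\gamma$ whose class lies in the normal closure of
$[\gamma]$ is null-homotopic in $K_\gamma$.
\item If $\gamma$ is null-homotopic, then $K_\gamma$ is the connected sum of
$K$ with an $S^2$-bundle over $S^2$.
\item Let $K$ be obtained from $K_0$ by a surgery along $S^0$, with belt
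sphere $\Sigma$. If $\gamma$ meets $\Sigma$ transversally at one point, then
$K_\gamma\cong K_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By general position, homotopic circles in $K$ are isotopic and
$\pi_1(K\sm\gamma)=\pi_1(K)$. This gives (1) and (2), and reduces (3) to a
standard circle in a ball. Part (4) is the cancellation of a $1$-handle by a
$2$-handle.
\end{proof}

Call a $4$-manifold \emph{elementary} if it is a connected sum of $P$ with
some copies of $S^1\times S^3$ and some $S^2$-bundles over $S^2$. By (2) and
(3), an elementary manifold stays elementary after surgery along disjoint
null-homotopic circles. We now show that $Z$ and $Z'$ are elementary or
diffeomorphic to $P\sqcup S^4$.

\subsection{The case $a=1$}
If $k=0$, then $Z=P\sqcup S^4$, with $u<0$ on $P$ and $u>0$ on $S^4$. By
\eqref{sign} and the oddness of $g$, the two points of $\sigma(S^0)$ lie on
different components. So $Z'\cong P$.

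If $k\ge1$, then $M$ is elementary by \eqref{M}, and all the circles of
Proposition~\ref{circles} are null-homotopic. Hence $Z$ is elementary, and so
is $Z'\cong Z\#(S^1\times S^3)$.

\subsection{The case $a=2$}
By a \emph{fibre} we mean a $3$-sphere $\Sigma\subset D$ which is isotopic to
a fibre of $D\to S^1$ and misses the feet. Such spheres exist, since the feet
are disjoint balls, and they lie in $M$. Surgery along $\Sigma$ turns $D$ into
$S^4$. It therefore turns $M$ into the elementary manifold
\[
M_0=P\#(k-1)(S^1\times S^3).
\]
By Lemma~\ref{surgery}(4), surgery along a circle in $M$ which crosses a fibre
once also gives $M_0$. We consider the two cases of Lemma~\ref{tree}.

\smallskip
\emph{Case} (A). The circles $\gamma_1,\dots,\gamma_n$ are null-homotopic, so
$Z$ is elementary.

The preimage $\til\lambda$ of $\lambda$ is a circle generating
$\pi_1(\til N_c)$. By Lemma~\ref{surgery}(1), $Z'$ is obtained from $Z$ by a
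surgery along $v=\sigma(\til\lambda)$. By \eqref{sign}, $v$ crosses the level
$u=0$ transversally, and only over the points of $\lambda\cap F$. These are
interior points of the balls $B_\alpha$. So for small $\e$ the circle $v$
misses the $2$-handles and lies in $M$.

Over each point of $\lambda\sm F$ there are two points of $v$, and by
\eqref{sign} exactly one of them has $u>0$. Hence the part of $v$ in $D$
consists of one arc over each arc of $\lambda\sm F$, slightly shortened. The
two ends next to a point $\lambda\cap F_\alpha$ lie on the foot of $F_\alpha$
in $D$. Join them by an unknotted arc in this foot. We get a circle
$\ell\subset D$ whose projection is homotopic to $\lambda$. So $\ell$
generates $\pi_1(D)$, and is isotopic to a section of $D\to S^1$.

Since $\lambda$ meets each $F_\alpha$ at most once, each foot meets $\ell$ in
at most one unknotted arc. The feet can therefore be shrunk to arbitrarily
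small balls by an isotopy of $D$ preserving $\ell$. It follows that some fibre
crosses $\ell$, and hence $v$, exactly once.

Now perform the surgery along $v$ first. It turns $M$ into $M_0$, where
$\gamma_1,\dots,\gamma_n$ are still null-homotopic. So $Z'$ is elementary.

\smallskip
\emph{Case} (B). One of the circles, say $\gamma_1$, represents $zt^{-1}$, and
all the others come from handles of even degree. The circle $\gamma_1$ is
homotopic to one which crosses a fibre once, so surgery along it turns $M$
into $M_0$. This surgery imposes the relation $t=z$. Since $z^2=1$, all even
powers of the generators of $\pi_1(P)$ and $\pi_1(D)$ become trivial, whatever
the base point. So $\gamma_2,\dots,\gamma_n$ are null-homotopic in $M_0$, and
$Z$ is elementary.

The manifold $Z'$ is obtained by a further surgery along $v=\sigma(\kappa)$.
By \eqref{sign}, for small $\e$ this circle lies in $\{u<-\e\}$, that is, in
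the part of $M$ which comes from $P$. It is null-homotopic there, since its
projection to $P$ lifts to the closed curve $\kappa\subset S^4$. So $Z'$ is
elementary as well.

\subsection{End of the proof}
By Proposition~\ref{reduce}, $X(\R)$ is elementary or diffeomorphic to
$P\sqcup S^4$. Let $\eta$ be the restriction to $X(\R)$ of the generator of
$H^1(\Rp5;\Z/2)$. The total Stiefel--Whitney class of $X(\R)$ is
$(1+\eta)^6/(1+3\eta)=(1+\eta)^5$, so $w_2=10\eta^2=0$. The non-trivial
$S^2$-bundle over $S^2$ contains a sphere of odd self-intersection, on which
$w_2\ne0$. Hence every $S^2$-bundle among the summands of $X(\R)$ is
$S^2\times S^2$. This proves Theorem~\ref{main}. \qed

\section{Concluding remarks}\label{remarks}

\subsection{The numbers of handles}
Let $\chi$ be the Euler characteristic of $X(\R)$ and $b_*$ its total Betti
number with $\Z/2$-coefficients. For the connected sum in Theorem~\ref{main}
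we have $\chi=1+2i-2j$ and $b_*=5+2i+2j$. This gives the following.

\begin{corollary}
Put $r=\frac12(23-\chi)$ and $d=\frac12(27-b_*)$. If $X(\R)$ is connected,
then Theorem~\ref{main} holds with $i=\frac12(22-r-d)$ and
$j=\frac12(r-d)$. \qed
\end{corollary}

These are the coordinates $(i,j)$ by which the deformation classes are
labelled in \cite[2.2]{FK2}. So we also recover the class by class description
of the connected real loci in \cite[Section~5]{FK2}. Which pairs $(i,j)$ occur
is a separate question, answered by the classification in \cite{FK1}.

\subsection{The two sides of a wall}
The proof also expresses $(i,j)$ through the surface $Y$. If $Y$ is not empty,
it has $k$ components and $b_1(Y;\Z/2)=2n$. Counting the surgeries in
Section~\ref{proof}, we find the following values.
\[
\begin{array}{l|c|c}
 & Z & Z'\\ \hline
a=1 & (n,\,k-1) & (n,\,k)\\
a=2,\ \text{case (A)} & (n,\,k) & (n,\,k-1)\\
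a=2,\ \text{case (B)} & (n-1,\,k-1) & (n,\,k-1)
\end{array}
\]
In every row one side of the wall has $(i,j)=(n,k-1)$. The surface $Y$ is the
real locus of the K3 surface of lines through the node, so this is a
topological counterpart of the correspondence between cubic fourfolds and K3
surfaces established in \cite{FK1}.

\end{document}
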